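\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\Large Concavity of entropy power and an Alexandrov--Fenchel\\[4pt] inequality for log-concave distributions}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
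The $n^{\text{th}}$ root of the volume of $K\oplus tL$ is concave in $t$ for any two convex bodies in $\R^n$. The classical entropic counterpart of this fact, Costa's concavity of entropy power, requires one summand to be Gaussian. In this paper, we show that for any independent log-concave random vectors $X$ and $Y$ in $\R^n$, the function $t\mapsto\exp\big(\frac qn h(X+t^{1/q}Y)\big)$ is concave with $q=3+2\sqrt3$. The exponent depends on neither the dimension nor the distributions, and it cannot be lowered to the Gaussian value $2$. It follows that the mixed entropies of $X$ and $Y$, which are the coefficients of a Steiner formula for $h(X+tY)$, satisfy an Alexandrov--Fenchel inequality.
\end{abstract}

\section{Introduction}

Volumes of Minkowski sums and entropies of independent sums obey closely parallel laws, as Costa \& Cover \cite{CosCov84} observed for the Brunn--Minkowski and entropy power inequalities. On the geometric side, the Brunn--Minkowski inequality belongs to a larger theory that describes how the volume of a sum depends on the sizes of the summands:

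\begin{theorem}[Minkowski's theorem and the Alexandrov--Fenchel inequality \cite{Sch14}]\label{thm: AF}
Let $K,L\subseteq\R^n$ be convex bodies. There are positive numbers $V_0,\dots,V_n$, the mixed volumes of $K$ and $L$, such that
$$|K\oplus tL|=\sum_{j=0}^n\binom nj V_j\,t^j\quad\text{for all }t\ge0.$$
The sequence $\log V_j$ is concave in $j$, and $|K\oplus tL|^{1/n}$ is concave in $t$.
\end{theorem}

When $L$ is a ball, the expansion is Steiner's formula and its coefficients are, up to normalization, the intrinsic volumes of $K$. In this case the last assertion has a well-known entropic lifting:

\begin{theorem}[Concavity of entropy power \cite{Cos85,Dem89,Vil00}]\label{thm: costa}
Let $X$ be a random vector in $\R^n$ with a density and finite variance, and let $Z$ be an independent standard Gaussian vector. Then $e^{2h(X+\sqrt tZ)/n}$ is concave in $t>0$.
\end{theorem}

Jog \& Anantharam \cite{JogAna17} asked how far this analogy extends for log-concave distributions. They pointed out that the entropy of a sum is not a polynomial, so that Steiner's formula has no literal lifting. They therefore turned to typical sets, and defined \emph{intrinsic entropies} as the growth rates of the intrinsic volumes of these sets. Their construction inherits its concavity from Theorem \ref{thm: AF}. In this paper we work with the entropy $h(X+tY)$ itself, for arbitrary log-concave $X$ and $Y$. Here no such inheritance is available, since the typical set of an independent sum is in general much smaller than the Minkowski sum of the typical sets.

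Theorem \ref{thm: AF} has two halves. The positivity of the coefficients makes $\log|K\oplus e^sL|$ convex in $s$, and the concavity assertions limit how convex it can be. The entropic versions of these halves have been studied separately:

\begin{enumerate}
\item \textbf{Convexity:} Yu \cite{Yu08} showed that the entropy of a weighted sum of i.i.d.\ real log-concave variables is Schur-convex in the weights. Following the proof of the logarithmic Brunn--Minkowski conjecture \cite{OAI26}, convexity in the logarithms of the weights was established in all dimensions, for Shannon entropy and for all R\'enyi entropies, in \cite[Theorem 6.1]{Dar26}. Pandis \cite{Pan26} independently obtained the orders $2,3,\dots,\infty$. This ``entropic B-theorem'' is the lifting of the first half.

\item \textbf{Concavity:} The proofs of Theorem \ref{thm: costa} rest on the heat equation, and thus on one summand being Gaussian. Ball, Nayar \& Tkocz \cite[Conjecture 2]{BNT16} proposed that $h(\sqrt\lambda X+\sqrt{1-\lambda}Y)$ should be concave in $\lambda$ for i.i.d.\ log-concave variables, and Eskenazis \& Gavalakis \cite{EskGav23} proved such concavity for Gaussian mixtures. To our knowledge, no concavity theorem of this type has been proved for general log-concave summands, whatever power is used in place of the square root.
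\end{enumerate}

We supply the second half. We first define the quantities that play the role of mixed volumes. Logarithms are natural, $h$ denotes differential entropy, and $H(\theta):=-\theta\log\theta-(1-\theta)\log(1-\theta)$.

\begin{definition}[Log-concave random vector]
A random vector in $\R^n$ is log-concave if it has a density $e^{-\Phi}$, where $\Phi:\R^n\to\R\cup\{+\infty\}$ is convex.
\end{definition}

\begin{definition}[Mixed entropies]\label{def: mixed}
Let $X$ and $Y$ be independent log-concave random vectors in $\R^n$. For $\theta\in[0,1]$, their $\theta^{\text{th}}$ mixed entropy is
\begin{equation}
h_\theta(X,Y):=\inf_{t>0}\big\{h(X+tY)-n\theta\log t\big\}.
\end{equation}
\end{definition}

In words, $e^{h_\theta(X,Y)}$ is the largest coefficient for which the monomial $e^{h_\theta(X,Y)}t^{n\theta}$ stays below $e^{h(X+tY)}$. It corresponds to the coefficient $\binom njV_j$ with $j=n\theta$. Since $\log\binom n{n\theta}\approx nH(\theta)$, the Alexandrov--Fenchel inequality says that the logarithms of these coefficients remain concave after $nH(\theta)$ is subtracted. Two examples show what to expect for entropy:

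\begin{example}
Let $X$ and $Y$ be Gaussian with proportional covariance matrices. Then $e^{2h(X+\sqrt tY)/n}$ is affine in $t$, and
$$h_\theta(X,Y)=(1-\theta)h(X)+\theta h(Y)+\frac n2H(\theta).$$
\end{example}

\begin{example}
Let $X$ and $-Y$ be standard exponential variables. Then $e^{h(X+tY)}=e(1+t)$ is affine in $t$, and $h_\theta(X,Y)=1+H(\theta)$.
\end{example}

In the first example the natural exponent is $2$, and in the second it is $1$. Our main result is that a single exponent works for every pair of log-concave distributions in every dimension:

\begin{theorem}\label{thm: main}
Let $q:=3+2\sqrt3$. For all $n\ge1$ and all independent log-concave random vectors $X$ and $Y$ in $\R^n$, the following statements hold:
\begin{enumerate}
\item[(i)] (Concavity of entropy power.) The function
\begin{equation}\label{eq: N}
N(t):=\exp\Big(\frac qn\,h\big(X+t^{1/q}Y\big)\Big)
\end{equation}
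is concave on $[0,\infty)$.
\item[(ii)] (Alexandrov--Fenchel inequality.) The function
$$\theta\mapsto h_\theta(X,Y)-\frac nqH(\theta)$$
is continuous and concave on $[0,1]$, with values $h(X)$ and $h(Y)$ at $0$ and $1$, respectively.
\end{enumerate}
\end{theorem}

No symmetry, smoothness, or choice of position is required. We do not claim that $q$ is optimal, but we show that the optimal exponent is strictly larger than $2$.

The proof draws two conditionally independent copies of $Y$ given $X+Y$ and conditions on their midpoint, which makes the law of their difference even. Passing to the sum and difference of two copies is a familiar device, used for instance by Lieb \cite{Lie90} and by Milman \& Pajor \cite{MilPaj00}. Expressing derivatives of information quantities through conditional distributions goes back at least to Ball, Barthe \& Naor \cite{BBN03}. The new ingredient is a family of odd test functions for which the Brascamp--Lieb variance inequality, after averaging over $X+Y$, yields a closed relation among the three terms in the second derivative of the entropy. The proof of Theorem \ref{thm: main} uses neither \cite{OAI26} nor \cite{Dar26}.

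The paper is organized as follows. Section \ref{section: second} computes the second derivative of the entropy for smooth distributions. The proof of Theorem \ref{thm: main} then has three parts. Part A, in Section \ref{section: a}, is an inequality for each conditional distribution. Part B, in Section \ref{section: b}, averages this inequality. Part C, in Section \ref{section: c}, removes the smoothness assumption and treats the mixed entropies. Section \ref{section: consequences} gives consequences and counterexamples, and Section \ref{section: conclusion} lists open problems.

\section{The second derivative of entropy}\label{section: second}

We first work with a class of distributions for which all calculations are easily justified.

\begin{definition}
A random vector is \emph{regular} if its density is $e^{-\Phi}$, where $\Phi$ is smooth, $\nabla^2\Phi\succeq\kappa I$ for some $\kappa>0$, and every derivative of $\Phi$ of order at least two is bounded. A smooth function is \emph{tame} if it and each of its derivatives grow at most polynomially.
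\end{definition}

Until the end of Section \ref{section: b}, the vectors $X$ and $Y$ are independent and regular, with densities $e^{-\Phi_X}$ and $e^{-\Phi_Y}$. Define
$$\Lambda(s):=h(X+e^sY).$$
Since $e^sY$ is again regular, it suffices to study $\Lambda$ at $s=0$.

Let $f$ be the density of $S:=X+Y$, and put
$$\psi_1(z,y):=\Phi_X(z-y),\qquad\psi_2(z,y):=\Phi_Y(y).$$
Given $S=z$, the vector $Y$ has density $p(z,y):=e^{-\psi_1-\psi_2}/f(z)$. We write $\la\cdot\ra$, $\Var$, and $\Cov$ for expectation, variance, and covariance under $p(z,\cdot)$. These are functions of $z$, and $\E$ denotes their average against $f(z)\,dz$.

\begin{lemma}[Proof in Appendix \ref{proof: tame}]\label{lemma: tame}
The density $f$ has Gaussian decay, $\log f$ is tame, and $\la u\ra$ is tame whenever $u(z,y)$ is. The same holds for the pair $(X,e^sY)$, including derivatives in $s$, uniformly for $s$ in compact sets.
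\end{lemma}

This lemma justifies every differentiation under an integral and every integration by parts below. Define
\begin{equation}
v:=\la y\ra,\qquad W:=y-v,\qquad C:=\la WW^T\ra,\qquad\rho:=\nabla\log f,\qquad G:=-\nabla^2\log f.
\end{equation}
The Jacobian $\nabla v$ has entries $(\nabla v)_{ij}=\partial v_i/\partial z_j$, and need not be symmetric. For every tame vector field $\Xi(z)$,
\begin{equation}\label{eq: ibp}
\E\dv\Xi=-\E[\Xi\cdot\rho].
\end{equation}
Finally, set
\begin{equation}\label{eq: three}
\theta:=\frac1n\E\dv v,\qquad M:=\nabla v-\theta I,
\end{equation}
and define the three numbers
\begin{equation}
\sigma:=n\theta(1-\theta),\qquad\tau:=\E\tr(M^2),\qquad g:=\E\tr(CG).
\end{equation}
Note that $\E\tr M=0$, and that $\tau$ has no obvious sign.

\begin{lemma}\label{lemma: second}
We have $\Lambda'(0)=n\theta$ and $\Lambda''(0)=\sigma-\tau+g$.
\end{lemma}

\begin{proof}
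Let dots denote $s$-derivatives at $0$ of the density of $X+e^sY$. For a test function $u$, the first two derivatives at $0$ of the mean of $u(X+e^sY)$ are the means of $Y\cdot\nabla u(S)$ and of $Y\cdot\nabla u(S)+Y^T\nabla^2u(S)Y$. Conditioning on $S$ gives
$$\dot f=-\dv(fv),\qquad\ddot f=-\dv(fv)+\sum_{i,j}\partial_i\partial_j\big(f(v_iv_j+C_{ij})\big).$$
Hence $\Lambda'(0)=-\int\dot f\log f=-\E[v\cdot\rho]=n\theta$. Writing $\delta:=\dv v+v\cdot\rho=-\dot f/f$, we also have
$$\Lambda''(0)=-\int\ddot f\log f-\int\frac{\dot f^2}f=n\theta+\E[v^TGv]+g-\E\delta^2.$$
Applying \eqref{eq: ibp} to $\delta v$, and then to $(\nabla v)v$, yields
$$\E\delta^2=-\E[v\cdot\nabla\delta]=\E[v^TGv]-\E\big[v\cdot\nabla\dv v+\rho\cdot(\nabla v)v\big]=\E[v^TGv]+\E\tr\big((\nabla v)^2\big).$$
The last term equals $\tau+n\theta^2$, which proves the lemma.
\end{proof}

Our goal is therefore to bound $g-\tau$ by a constant multiple of $\sigma$.

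\subsection{Differentiating conditional expectations}

Let $c_1:=1-\theta$ and $c_2:=-\theta$, and define
\begin{equation}
\psi:=c_1\psi_1+c_2\psi_2,\qquad\tilde\psi:=c_1^2\psi_1+c_2^2\psi_2,\qquad\xi:=\nabla_y\psi-\rho,\qquad B:=\nabla_y^2\tilde\psi.
\end{equation}
We will use the derivations $D_i:=\partial/\partial z_i+\theta\,\partial/\partial y_i$.

\begin{lemma}\label{lemma: calculus}
The following statements hold:
\begin{enumerate}
\item[(i)] For every tame $u(z,y)$, we have $\ \dfrac{\partial}{\partial z_i}\la u\ra=\la D_iu\ra+\la u\,\xi_i\ra$.
\item[(ii)] $D_i\psi=-\partial\tilde\psi/\partial y_i$, $\quad D_iW_j=-M_{ji}$, $\quad D_i\rho_j=-G_{ij}$, \ and \ $D_i\xi_j=G_{ij}-B_{ij}$.
\item[(iii)] $\la\xi\ra=0$, $\quad M=\la W\xi^T\ra$, \ and \ $G=\la B\ra-\la\xi\xi^T\ra$.
\item[(iv)] $\E\la W\cdot\nabla_y\tilde\psi\ra=\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\psi_1$ depends only on $z-y$ and $\psi_2$ only on $y$, we have $D_i\psi_j=-c_j\,\partial\psi_j/\partial y_i$ for $j=1,2$. This gives (ii), and also $D_i\log p=\xi_i$. Statement (i) follows because $\partial_{z_i}\int up\,dy=\int D_i(up)\,dy$. Taking $u=1$, $u=W_j$, and $u=\xi_j$ in (i) gives (iii).

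For (iv), note that $\tilde\psi=(1-2\theta)\psi+\theta(1-\theta)(\psi_1+\psi_2)$. By (iii), $\la W\cdot\nabla_y\psi\ra=\tr M$, which has mean zero. Integration by parts in $y$ gives $\la W\cdot\nabla_y(\psi_1+\psi_2)\ra=n$.
\end{proof}

Two scalar functions of $(z,y)$ will appear in the proof:
\begin{equation}
k:=W\cdot\xi,\qquad\chi:=\psi-\rho\cdot W.
\end{equation}
By Lemma \ref{lemma: calculus} (iii), we have $\la k\ra=\tr M$.

\section{Proof of the main theorem: Part A}\label{section: a}

\begin{theorem}[Part A of Theorem \ref{thm: main}]\label{thm: a}
For every $z\in\R^n$ and every $\alpha\in\R$,
\begin{equation}\label{eq: pointwise}
\Var\big(\alpha k+(1-\alpha)\chi\big)\le\tr(CG)+\tr(M^2)+\alpha^2\la W^TBW\ra.
\end{equation}
\end{theorem}

The key tool is the following classical inequality:

\begin{theorem}[Brascamp--Lieb variance inequality \cite{BraLie76}]\label{thm: BL}
Let $\mu$ be a probability measure on $\R^n$ with density proportional to $e^{-\Psi}$, where $\Psi$ is smooth and $\nabla^2\Psi$ is positive definite. If $\Gamma\in L^2(\mu)$ is smooth and has mean zero, then
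$$\int\Gamma^2\,d\mu\le\int\nabla\Gamma^T(\nabla^2\Psi)^{-1}\nabla\Gamma\,d\mu.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: a}]
Fix $z$ and omit it from the notation, so that $\nabla\psi$ means $\nabla_y\psi$. Let $y$ and $y'$ be independent samples from $p(z,\cdot)$. A prime denotes evaluation at $y'$, and $\la\cdot\ra$ now averages over both samples. Put
$$U:=W'+\alpha W,\qquad U':=W+\alpha W',$$
and consider the function
\begin{equation}
\Gamma:=\big[U\cdot\nabla\psi(y)+(1-\alpha)\psi(y)\big]-\big[U'\cdot\nabla\psi(y')+(1-\alpha)\psi(y')\big].
\end{equation}
We first bound $\la\Gamma^2\ra$ from above, and then compute it exactly.

Write $y=m+d$ and $y'=m-d$. Given $m$, the density of $d$ is proportional to $e^{-\Psi_m}$, where
$$\Psi_m(d):=\sum_{j=1}^2\big[\psi_j(m+d)+\psi_j(m-d)\big].$$
The function $\Psi_m$ is even and $\Gamma$ is odd in $d$, so $\Gamma$ has conditional mean zero given $m$. As functions of $d$, the vectors $U$ and $U'$ have Jacobians $(\alpha-1)I$ and $(1-\alpha)I$. Thus all first derivatives of $\psi$ cancel when $\Gamma$ is differentiated, leaving
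$$\nabla_d\Gamma=\nabla^2\psi(y)\,U+\nabla^2\psi(y')\,U'=\sum_{j=1}^2\big[\nabla^2\psi_j(y)\,c_jU+\nabla^2\psi_j(y')\,c_jU'\big].$$
The four positive definite matrices on the right add up to $\nabla^2\Psi_m$. For positive definite matrices $A_i$ and vectors $u_i$, minimizing $\sum_i(u_i-x)^TA_i(u_i-x)\ge0$ over $x$ shows that
$$\Big(\sum_iA_iu_i\Big)^T\Big(\sum_iA_i\Big)^{-1}\Big(\sum_iA_iu_i\Big)\le\sum_iu_i^TA_iu_i.$$
Applying Theorem \ref{thm: BL} for each $m$ and averaging over $m$, we obtain
\begin{equation}\label{eq: upper}
\la\Gamma^2\ra\le\la U^TBU\ra+\la U'^TB'U'\ra\stackrel{(a)}=2\tr\big(C\la B\ra\big)+2\alpha^2\la W^TBW\ra,
\end{equation}
where $(a)$ holds because $W'$ is centered and independent of $y$.

Next, let $R:=\alpha k+(1-\alpha)\chi$. Substituting $\nabla\psi=\xi+\rho$ and $\psi=\chi+\rho\cdot W$ gives
$$U\cdot\nabla\psi(y)+(1-\alpha)\psi(y)=W'\cdot\xi+R+\rho\cdot(W+W').$$
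The last term is symmetric in the two samples, so
$$\Gamma=(W'\cdot\xi-W\cdot\xi')+(R-R').$$
Since $W$ and $\xi$ are centered, the first bracket is orthogonal to every function of $y$ alone and every function of $y'$ alone. Furthermore, Lemma \ref{lemma: calculus} (iii) gives
$$\la(W'\cdot\xi)(W\cdot\xi')\ra=\sum_{i,j}\la W_j\xi_i\ra\la W_i\xi_j\ra=\tr(M^2).$$
Hence,
\begin{equation}\label{eq: exact}
\la\Gamma^2\ra=2\tr\big(C\la\xi\xi^T\ra\big)-2\tr(M^2)+2\Var(R).
\end{equation}
Comparing \eqref{eq: upper} with \eqref{eq: exact}, and using $G=\la B\ra-\la\xi\xi^T\ra$, completes the proof.
\end{proof}

\section{Proof of the main theorem: Part B}\label{section: b}

\begin{theorem}[Part B of Theorem \ref{thm: main}]\label{thm: b}
For every $\alpha\in\R$,
\begin{equation}\label{eq: linear}
(1+2\alpha)\,g+(1-\alpha^2)\,\tau\ge2\alpha(1-\alpha)\,\sigma.
\end{equation}
Consequently,
\begin{equation}\label{eq: two sided}
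(3-2\sqrt3)\,n\theta(1-\theta)\le\Lambda''(0)\le(3+2\sqrt3)\,n\theta(1-\theta).
\end{equation}
\end{theorem}

Inequality \eqref{eq: pointwise} contains conditional moments that do not occur in Lemma \ref{lemma: second}. The next lemma evaluates their averages by expressing them through divergences in $z$. Define
$$a:=\la Wk\ra,\qquad w:=\la W\chi\ra,\qquad r:=\E[\rho^TC\rho].$$

\begin{lemma}\label{lemma: averages}
The following equalities hold:
\begin{enumerate}
\item[(i)] $\E[a\cdot\rho]=g-r$.
\item[(ii)] $\E\big[\la W^TBW\ra-\Var(k)\big]=2g-\tau-r$.
\item[(iii)] $\E\Cov(k,\chi)=\sigma-g-\E[w\cdot\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u(z,y)$ be a tame scalar function. Lemma \ref{lemma: calculus} (i), together with $\sum_iD_iW_i=-\tr M=-\la k\ra$, gives
\begin{equation}\label{eq: div}
\dv\la Wu\ra=\Cov(k,u)+\sum_i\la W_i\,D_iu\ra.
\end{equation}
We apply this three times, computing $D_iu$ from Lemma \ref{lemma: calculus} (ii).

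For $u=\rho\cdot W$, we have $D_iu=-(GW)_i-(M^T\rho)_i$. Since $\la W\ra=0$, equation \eqref{eq: div} becomes
$$\dv(C\rho)=a\cdot\rho-\tr(CG).$$
By \eqref{eq: ibp} the left side has mean $-r$, which proves (i).

For $u=k$, we have $D_iu=-(M^T\xi)_i+\big((G-B)W\big)_i$. Using $\la W\xi^T\ra=M$, we obtain
$$\dv a=\Var(k)-\tr(M^2)+\tr(CG)-\la W^TBW\ra.$$
By \eqref{eq: ibp} and (i), the left side has mean $r-g$, which proves (ii).

For $u=\chi$, we have $D_iu=-\partial\tilde\psi/\partial y_i+(GW)_i+(M^T\rho)_i$, so
$$\dv w=\Cov(k,\chi)-\la W\cdot\nabla_y\tilde\psi\ra+\tr(CG).$$
Averaging, and using \eqref{eq: ibp} and Lemma \ref{lemma: calculus} (iv), proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: b}]
Expand the variance in \eqref{eq: pointwise}, average over $z$, and substitute parts (ii) and (iii) of Lemma \ref{lemma: averages}. The result is
$$g+\tau+\alpha^2(2g-\tau-r)\ge2\alpha(1-\alpha)\big(\sigma-g-\E[w\cdot\rho]\big)+(1-\alpha)^2\,\E\Var(\chi).$$
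The terms that involve $r$, $w$, and $\chi$ form a perfect square. Indeed, $\Var(\rho\cdot W)=\rho^TC\rho$ and $\Cov(\rho\cdot W,\chi)=w\cdot\rho$, so rearranging gives
\begin{align*}
(1+2\alpha)g+(1-\alpha^2)\tau-2\alpha(1-\alpha)\sigma
&\ge\alpha^2r-2\alpha(1-\alpha)\E[w\cdot\rho]+(1-\alpha)^2\E\Var(\chi)\\
&=\E\Var\big(\alpha\,\rho\cdot W-(1-\alpha)\chi\big)\ \ge\ 0.
\end{align*}
This proves \eqref{eq: linear}.

For $\alpha=1\pm\sqrt3$ we have $1+2\alpha=-(1-\alpha^2)$, and \eqref{eq: linear} reads
$$(1-\alpha^2)(g-\tau)\le-2\alpha(1-\alpha)\sigma.$$
The factor $1-\alpha^2$ is positive for $\alpha=1-\sqrt3$ and negative for $\alpha=1+\sqrt3$. Dividing by it in each case, we find
$$(2-2\sqrt3)\,\sigma\le g-\tau\le(2+2\sqrt3)\,\sigma.$$
Lemma \ref{lemma: second} now gives \eqref{eq: two sided}.
\end{proof}

\begin{remark}\label{remark: line}
When $n=1$ we have $\tau\ge0$. Taking $\alpha=-(1+\sqrt3)/2$ in \eqref{eq: linear} then gives $g\le(2+\sqrt3)\sigma$. Thus, on the real line, Theorem \ref{thm: main} holds with the smaller exponent $3+\sqrt3$, by the same argument as below.
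\end{remark}

\section{Proof of the main theorem: Part C}\label{section: c}

We need two approximation lemmas.

\begin{lemma}[Proof in Appendix \ref{proof: continuity}]\label{lemma: continuity}
Let $p_j\to p$ in $L^1(\R^n)$ be probability densities whose suprema and second moments are uniformly bounded. Then $h(p_j)\to h(p)$.
\end{lemma}

\begin{lemma}[Proof in Appendix \ref{proof: approx}]\label{lemma: approx}
Every log-concave density is an $L^1$ limit of regular densities whose suprema and second moments are uniformly bounded.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose first that $X$ and $Y$ are regular, and write $\theta(s):=\Lambda'(s)/n$. Theorem \ref{thm: b}, applied to the pair $(X,e^sY)$, gives
\begin{equation}\label{eq: ode}
\theta'(s)\le q\,\theta(s)\big(1-\theta(s)\big)\quad\text{for all }s\in\R.
\end{equation}
With $t=e^{qs}$ we have $N(t)=e^{q\Lambda(s)/n}$. Therefore $N'(t)=N(t)\theta(s)/t$, and
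$$N''(t)=\frac{N(t)}{t^2}\Big(\theta(s)^2-\theta(s)+\frac{\theta'(s)}q\Big)\le0.$$

For general $X$ and $Y$, take independent regular approximations $X_j$ and $Y_j$ as in Lemma \ref{lemma: approx}. For fixed $t>0$, the densities of $X_j+t^{1/q}Y_j$ converge in $L^1$, and their suprema and second moments are bounded. By Lemma \ref{lemma: continuity}, $N$ is a pointwise limit of concave functions on $(0,\infty)$. The same lemma shows that $h(X+tY)\to h(X)$ as $t\to0$, so $N$ is concave on $[0,\infty)$. This proves (i).

Adding an independent vector does not decrease entropy, so
\begin{equation}\label{eq: lower}
h(X+tY)\ge\max\{h(X),\,h(Y)+n\log t\}.
\end{equation}
Thus $h_\theta(X,Y)$ is finite. Letting $t\to0$ and $t\to\infty$ in Definition \ref{def: mixed} gives $h_0(X,Y)=h(X)$ and $h_1(X,Y)=h(Y)$.

By (i), the function $N$ is the infimum on $(0,\infty)$ of a family of supporting lines $t\mapsto\beta_0+\beta_1t$. By \eqref{eq: lower}, each of them has $\beta_0,\beta_1>0$. The weighted arithmetic--geometric mean inequality gives
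$$\inf_{t>0}\big\{\log(\beta_0+\beta_1t)-\theta\log t\big\}=H(\theta)+(1-\theta)\log\beta_0+\theta\log\beta_1.$$
Since $h_\theta(X,Y)=\frac nq\inf_{t>0}\{\log N(t)-\theta\log t\}$, exchanging the two infima yields
$$h_\theta(X,Y)-\frac nqH(\theta)=\frac nq\inf_{(\beta_0,\beta_1)}\big\{(1-\theta)\log\beta_0+\theta\log\beta_1\big\}.$$
The right side is an infimum of affine functions of $\theta$, so it is concave and upper semicontinuous. A finite function on $[0,1]$ with these two properties is continuous. This proves (ii).
\end{proof}

\section{Consequences and limitations}\label{section: consequences}

Throughout this section, $q=3+2\sqrt3$.

\subsection{Two summands}

\begin{corollary}\label{cor: two}
Let $X$ and $Y$ be independent log-concave random vectors in $\R^n$. Then the following statements hold:
\begin{enumerate}
\item[(i)] The function $\lambda\mapsto h\big(\lambda^{1/q}X+(1-\lambda)^{1/q}Y\big)$ is concave on $[0,1]$.
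\item[(ii)] The mutual information $\mathcal I(t):=I(Y;X+tY)$ satisfies $\mathcal I(\lambda t)\le\lambda^q\,\mathcal I(t)$ for all $t>0$ and $\lambda\ge1$.
\item[(iii)] The ratio $\frac1\theta\big(h_\theta(X,Y)-\frac nqH(\theta)-h(X)\big)$ is nonincreasing in $\theta\in(0,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function in (i) equals $\frac nq\log\big[\lambda N((1-\lambda)/\lambda)\big]$ on $(0,1)$. The expression in brackets is a perspective of a concave function, hence concave, and the endpoints follow by continuity. For (ii), the function $t\mapsto\mathcal I(t^{1/q})=\frac nq\log(N(t)/N(0))$ is concave and vanishes at $0$. Statement (iii) is the monotonicity of chord slopes in Theorem \ref{thm: main} (ii).
\end{proof}

Statement (i) is the concavity proposed in \cite{BNT16}, with $q$ in place of $2$, in every dimension and without assuming identical distributions. Statement (iii) lifts the chain of isoperimetric inequalities between intrinsic volumes.

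\subsection{Steiner's formula and several summands}

In this subsection only, we use the Shannon case of the entropic B-theorem:

\begin{theorem}[Entropic B-theorem {\cite[Theorem 6.1]{Dar26}}]\label{thm: B}
If $X_1,\dots,X_m$ are independent log-concave random vectors in $\R^n$, then $s\mapsto h\big(\sum_ie^{s_i}X_i\big)$ is convex on $\R^m$.
\end{theorem}

By Theorem \ref{thm: B} and \eqref{eq: lower}, the function $\Lambda$ is convex. It has slopes in $[0,n]$, since $N(t)$ is nondecreasing and $N(t)/t$ is nonincreasing. Legendre duality therefore gives a Steiner formula, with a maximum in place of the sum:
\begin{equation}\label{eq: steiner}
h(X+tY)=\max_{0\le\theta\le1}\big\{h_\theta(X,Y)+n\theta\log t\big\}.
\end{equation}
Theorem \ref{thm: main} (ii) is the Alexandrov--Fenchel inequality for the coefficients in \eqref{eq: steiner}. In particular they are strictly concave in $\theta$, and the maximizer is unique for every $t>0$. Together, the two theorems lift both halves of Theorem \ref{thm: AF}. They also combine to handle more summands:

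\begin{corollary}\label{cor: many}
Let $X_1,\dots,X_m$ be independent log-concave random vectors in $\R^n$, where $m\ge2$.
\begin{enumerate}
\item[(i)] The function $t\mapsto\exp\big(\frac{mq}n\,h\big(\sum_it_i^{1/(mq)}X_i\big)\big)$ is concave on $(0,\infty)^m$.
\item[(ii)] If the $X_i$ are identically distributed, then $t\mapsto h\big(\sum_it_i^{1/(2q)}X_i\big)$ is Schur-concave on $(0,\infty)^m$. The exponent here depends on neither $m$ nor $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F(s):=h(\sum_ie^{s_i}X_i)$. Fix a set $J$ of $j$ indices, freeze the coordinates outside $J$, and write $t_i=e^{jqs_i}$ for $i\in J$. We claim that $F$ is concave in $(t_i)_{i\in J}$. For any base point $s^0$, Theorem \ref{thm: B} gives
$$F(s)\le\frac1j\sum_{i\in J}F\big(s^0+j(s_i-s_i^0)e_i\big),$$
with equality at $s=s^0$. The $i^{\text{th}}$ term has the form $h\big(Z_i+(b_it_i)^{1/q}X_i\big)$, where $b_i>0$ is constant and $Z_i$ is log-concave and independent of $X_i$. By Theorem \ref{thm: main} (i), it is concave in $t_i$. Thus $F$ is a pointwise minimum of concave functions, which proves the claim.

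For $j=m$, the function in (i) is log-concave and homogeneous of degree one, hence concave. For $j=2$, the function in (ii) is symmetric and concave in each pair of variables. It therefore does not decrease when two variables are moved closer together with their sum fixed, which is Schur-concavity.
\end{proof}

\subsection{The exponent and the hypotheses}

\begin{theorem}\label{thm: not two}
The exponents for which Theorem \ref{thm: main} (i) holds for all log-concave pairs form a half-line $[q_*,\infty)$, where $2<q_*\le3+2\sqrt3$.
\end{theorem}

\begin{proof}
The set of valid exponents is closed in $(0,\infty)$, since concavity is preserved by pointwise limits. Suppose $q_1$ is valid and $q_2>q_1$. Writing the function \eqref{eq: N} for $q_1$ as an infimum of lines, the function for $q_2$ becomes an infimum of the concave functions $(\beta_0+\beta_1t^{q_1/q_2})^{q_2/q_1}$. Thus $q_2$ is valid, and it remains to show that $2$ is not.

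Let $n=1$, and let $X$ have density $p=e^{-\Phi}$ with $\Phi''(x)=2+\tanh x$, so that $\Phi'''>0$. Let $Y$ have density $2(1-y)$ on $[0,1]$, translated to have mean zero. Its second and third moments $m_2$ and $m_3$ are positive. Let $p_t$ be the density of $X+tY$. Since $Y$ is bounded and centered, Taylor's formula gives $|p_t(x)/p(x)-1|\le At^2e^{A|x|}$ for $t\le1$ and some constant $A$. The relative entropy $D(p_t\|p)$ is at most $\int(p_t/p-1)^2p=O(t^4)$, so
$$h(X+tY)=\int\Phi\,p_t-D(p_t\|p)=h(X)+\frac{m_2t^2}2\int\Phi''p+\frac{m_3t^3}6\int\Phi'''p+O(t^4).$$
Hence $e^{2h(X+\sqrt tY)}=A_0+A_1t+A_2t^{3/2}+O(t^2)$ with $A_2>0$. The slope of the chord from $0$ to $t$ is $A_1+A_2\sqrt t+O(t)$, which is not nonincreasing in $t$. The function is therefore not concave.
\end{proof}

\begin{remark}
In contrast to Theorem \ref{thm: costa}, it is not enough that $Y$ alone be log-concave. Let $Y$ be uniform on $[0,1]$ and $X$ uniform on $\{1,\dots,m\}$. Then $h(X+Y)=\log m$, whereas
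$$h\big(X+\tfrac32Y\big)=\log m-\tfrac13\log\tfrac23-\tfrac23\log\tfrac43+o(1)<\log m$$
for large $m$. The strict inequality survives a slight smoothing of $X$. A positive concave function on $[0,\infty)$ is nondecreasing, so no exponent works for such a pair.
\end{remark}

\section{Conclusion}\label{section: conclusion}

We have shown that concavity of entropy power is a property of all log-concave pairs, once the Gaussian exponent is replaced by a larger absolute constant. Equivalently, the mixed entropies of such a pair obey an Alexandrov--Fenchel inequality, as the intrinsic entropies of \cite{JogAna17} do. We close with three questions.

The first is to determine $q_*$. Our argument loses in Theorem \ref{thm: BL}, in the matrix inequality that follows it, and in discarding the square in Section \ref{section: b}, and we do not know the extremal distributions. The second is whether the exponent $mq$ in Corollary \ref{cor: many} (i) can be replaced by an absolute constant. Corollary \ref{cor: many} (ii) is some evidence that it can. The third is to find the corresponding exponents for R\'enyi entropies. At order zero, the R\'enyi entropy is the logarithm of the volume of the support, and Theorem \ref{thm: AF} gives the exponent $1$. A single inequality covering all orders between $0$ and $1$ would contain both the geometric and the entropic concavity theorems.

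\appendix

\section{Proofs for Section \ref{section: second}}

\subsection{Proof of Lemma \ref{lemma: tame}}\label{proof: tame}

A regular density lies between two positive multiples of Gaussian densities, and hence so does $f$. This gives the decay of $f$ and the bound $|\log f(z)|\le A(1+|z|^2)$, where $A$ denotes a constant.

The conditional potential $\psi_1+\psi_2$ has Hessian in $y$ at least $\kappa I$ for some $\kappa>0$, and its gradient at $y=0$ is $O(1+|z|)$. Its minimizer $y_*$ therefore satisfies $|y_*|\le A(1+|z|)$. Integration by parts gives, for every integer $j\ge0$,
$$\kappa\la|y-y_*|^{2j+2}\ra\le\la|y-y_*|^{2j}(y-y_*)\cdot\nabla_y(\psi_1+\psi_2)\ra=(n+2j)\la|y-y_*|^{2j}\ra.$$
Thus all conditional moments grow at most polynomially in $z$.

Differentiation under the integral is permitted by Gaussian domination. It expresses each derivative of $\log f$ of positive order, and each derivative of $\la u\ra$, as a polynomial in conditional expectations of tame functions. These derivatives therefore grow at most polynomially. When $Y$ is replaced by $e^sY$, the new potential $\Phi_Y(e^{-s}y)+ns$ and all its $s$-derivatives are tame, and the constants above are locally uniform in $s$. \qed

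\section{Proofs for Section \ref{section: c}}

\subsection{Proof of Lemma \ref{lemma: continuity}}\label{proof: continuity}

Let $b\ge1$ bound all the densities. For $0\le u\le b$, considering separately the cases $u\ge e^{-|x|}$ and $u<e^{-|x|}$ gives
$$|u\log u|\le(|x|+\log b)\,u+2e^{-|x|/2}.$$
By the bound on second moments, the integrals of $|p_j\log p_j|$ and $|p\log p|$ over $\{|x|>\ell\}$ tend to $0$ as $\ell\to\infty$, uniformly in $j$. On $\{|x|\le\ell\}$, the functions $p_j\log p_j$ are uniformly bounded and converge in measure to $p\log p$, so their integrals converge. \qed

\subsection{Proof of Lemma \ref{lemma: approx}}\label{proof: approx}

A log-concave density $p$ is bounded and has moments of all orders. Let $\gamma_\epsilon$ be the Gaussian density with covariance $\epsilon I$, and define the probability density
$$p_\epsilon(x):=Z_\epsilon^{-1}\,(p\star\gamma_\epsilon)(x)\,e^{-\epsilon|x|^2/2}.$$
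As $\epsilon\to0$, we have $Z_\epsilon\to1$ and $p_\epsilon\to p$ in $L^1$, and the suprema and second moments remain bounded. Since $p\star\gamma_\epsilon$ is log-concave, $-\log p_\epsilon$ has Hessian at least $\epsilon I$. Finally,
$$\log(p\star\gamma_\epsilon)(x)=\text{const}-\frac{|x|^2}{2\epsilon}+\log\int e^{x\cdot y/\epsilon}\,e^{-|y|^2/(2\epsilon)}\,p(y)\,dy.$$
Up to powers of $\epsilon$, the derivatives of order at least two of the last term are cumulants of a probability measure that is log-concave relative to a Gaussian of covariance $\epsilon I$. The central moments of such a measure are bounded in terms of $n$, $\epsilon$, and their order only. These derivatives are therefore bounded in $x$, and $p_\epsilon$ is regular. \qed

\end{document}
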